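\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Distinguishing Countable Homogeneous Structures by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group has distinguishing number at most two if some subset
of its domain is preserved by the identity alone. Laflamme, Nguyen Van
Th\'e and Sauer proved that this holds for every group with a fixing type
on a countable set, and applied their theorem to homogeneous structures
with free amalgamation.

\noindent We give short proofs of both results from one observation. If
no member of a countable family of sets is almost covered by finitely
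many others, then some set meets the members in pairwise different finite
numbers of points. The same argument determines the distinguishing number
of every countable homogeneous relational structure with free
amalgamation, with no assumption on the arities.
\end{abstract}

\section{Introduction}

Albertson and Collins \cite{AC} gave the name \emph{distinguishing
number} to the least number of colours with which the vertices of a graph
can be coloured so that only the identity automorphism preserves the
colours. Imrich, Klav\v{z}ar and Trofimov \cite{IKT} showed that two
colours suffice for the Rado graph. Laflamme, Nguyen Van Th\'e and Sauer
\cite{LNS} then found a general reason for this: a permutation group on a
countable set has distinguishing number two whenever it has what they
call a fixing type \cite[Theorem 2.9]{LNS}. Their principal application
is to homogeneous structures with free amalgamation
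\cite[Theorem 3.1]{LNS}.

Later, Bonato and Deli\'c \cite{BD1} obtained distinguishing number two
from an adjacency property (we rely on the account in \cite{BD2}). The
constructions in \cite{BD2}, and in the work of Bonato, Laflamme, Pawliuk
and Sauer \cite{BLPS} on Urysohn spaces, build a rigid substructure in
stages, usually a tree or a forest, while separating the remaining points
one pair at a time.

Our proofs rest on counting instead. The vertices of the Rado graph can
be coloured red and blue so that each has a finite number of red
neighbours and no two have the same number. An automorphism preserving
these colours clearly fixes every vertex. The colouring takes two lines
to define, and the definition works just as well for the translates of a
fixing type.

Several ingredients are taken from \cite{LNS}: the cover property, the
use of finite sets of doubling sizes, and, in Theorem \ref{thm:fixing},
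the idea of colouring the type itself and recognizing it up to a finite
error. In \cite{LNS} the finite sets are placed in selected translates of
the type, by a recursion in which each set must avoid the translates
determined by the points already chosen. The automorphisms are then
analysed in a sequence of claims. What is new here is to place a finite
set in \emph{every} translate, following an enumeration fixed in advance.
The recursion disappears, and each translate is identified by a single
integer. Telling vertices apart by making their degrees different is of
course an old idea; see for instance \cite{CJ}.

We now fix the notation. Throughout, $A$ is a countably infinite set and
$G$ is a group of permutations of $A$. For $X\subseteq A$, the setwise
and pointwise stabilizers of $X$ are $G_{\{X\}}$ and $G_{(X)}$. The
\emph{distinguishing number} $D(G)$ is the least number of blocks in a
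partition of $A$ such that only the identity of $G$ maps every block to
itself. Thus a nontrivial $G$ has $D(G)=2$ exactly when $G_{\{B\}}$ is
trivial for some $B\subseteq A$. For a relational structure
$\mathfrak{A}$ on $A$ we put
$D(\mathfrak{A})=D(\mathrm{Aut}(\mathfrak{A}))$.

The structure $\mathfrak{A}$ is \emph{homogeneous} if all isomorphisms
between its finite induced substructures extend to automorphisms. Its
\emph{age} is the class of finite structures that embed in it. It has
\emph{free amalgamation} if, whenever two members of the age agree on the
intersection of their domains, their union is again in the age. Here the
union carries the tuples of the two structures and no others.

Section \ref{section:permutation} contains the counting lemma and the
theorem on fixing types. Section \ref{section:free} treats free
amalgamation directly from the counting lemma. No outside result is used
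in either section.

\section{Permutation groups and the cover property}
\label{section:permutation}

We begin by stating the cover property of \cite{LNS} for an arbitrary
family of sets.

\begin{defin}
A family $(N_i:i\in I)$ of subsets of $A$ has the \emph{cover property}
if $N_i\setminus\bigcup_{j\in J}N_j$ is infinite for every $i\in I$ and
every finite $J\subseteq I\setminus\{i\}$.
\end{defin}

\begin{lem}\label{lem:count}
If a countable family $(N_i:i\in I)$ has the cover property, then there
is a set $S\subseteq\bigcup_{i\in I}N_i$ for which the numbers
$|S\cap N_i|$ are finite, positive and pairwise different.
\end{lem}

\begin{proof}
Identify $I$ with an initial segment of $\{0,1,2,\dots\}$. Let $S_i$ be
any set of $2^i$ points of $N_i\setminus\bigcup_{j<i}N_j$, and let
$S=\bigcup_i S_i$. Then
$S_i\subseteq S\cap N_i\subseteq S_0\cup\dots\cup S_i$, so
$2^i\leq|S\cap N_i|<2^{i+1}$.
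\end{proof}

\begin{cor}\label{cor:count}
Suppose that $G$ also acts on a countable set $I$, that $(N_i:i\in I)$
has the cover property, and that $g(N_i)=N_{g(i)}$ for all $g\in G$ and
$i\in I$. Then there is $S\subseteq A$ such that $G_{\{S\}}$ fixes every
element of $I$.
\end{cor}

\begin{proof}
Take $S$ from Lemma \ref{lem:count}. If $g(S)=S$, then
$|S\cap N_{g(i)}|=|S\cap N_i|$, and so $g(i)=i$.
\end{proof}

\begin{ex}
Take $I=A$ to be the vertex set of a graph or directed graph, and $N_a$
the set of neighbours or out-neighbours of $a$. If these sets have the
cover property, then two colours suffice. By their extension properties,
this applies to the Rado graph, the generic $K_n$-free graphs for
$n\geq3$, and the random tournament.
\end{ex}

The next definition is Definition 2.6 of \cite{LNS}, with its terms
written out.

\begin{defin}\label{defin:fixing}
Let $F$ and $T$ be disjoint subsets of $A$, with $F$ finite. The pair
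$(F,T)$ is a \emph{fixing type} for $G$ if there is a set $A_0$ with
$F\cup T\subseteq A_0\subseteq A$ for which the following hold, where
$G_0=G_{\{A_0\}}$.
\begin{enumerate}
\item\label{item:local} If $g\in G$ maps a finite set $X\subseteq A_0$
into $A_0$, then some element of $G_0$ agrees with $g$ on $X$.
\item\label{item:type} If $h\in G_0$ and $h(F)=F$, then $h(T)=T$.
\item\label{item:cover} If $H\subseteq G_0$ is finite and $h(F)\neq F$
for all $h\in H$, then $T\setminus\bigcup_{h\in H}h(T)$ is infinite.
\item\label{item:exchange} For each $b\in T$ there are $a\in F$ and
$h\in G_0$ with $h(F)=(F\setminus\{a\})\cup\{b\}$.
\item\label{item:outside} Distinct points of $A\setminus(F\cup T)$ lie in
distinct orbits of $G_{(T)}$.
\item\label{item:inside} Distinct points of $F$ lie in distinct orbits of
$G_{(A\setminus F)}$.
\end{enumerate}
\end{defin}

In the language of \cite{LNS}, Items \ref{item:type} and \ref{item:cover}
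say that $(F,T)$ is an extended set type of $G_0$ with the cover
property. The original definition also asks that elements of $G_0$ extend
to elements of $G$, which is automatic because $G_0\leq G$.

\begin{thm}[Laflamme, Nguyen Van Th\'e and Sauer]\label{thm:fixing}
If $G$ has a fixing type, then $D(G)=2$.
\end{thm}

\begin{proof}
Let $\F$ be the countable set $\{h(F):h\in G_0\}$. For $E=h(F)$ with
$h\in G_0$, put $N_E=h(F\cup T)$. By Item \ref{item:type} this depends
only on $E$, so $h(N_E)=N_{h(E)}$ for all $h\in G_0$ and $E\in\F$. Since
$F$ is finite, Item \ref{item:cover} and its translates under $G_0$ give
the cover property for $(N_E:E\in\F)$, and hence also for
$(N_E\setminus N_F:E\in\F\setminus\{F\})$. Apply Lemma \ref{lem:count} to
the latter family to obtain $S$, and put
\[
B=N_F\cup S\subseteq A_0.
\]
On the set $\F_B=\{E\in\F:E\subseteq B\}$, which contains $F$, define
\[
d(E,E')=|(B\cap N_E)\setminus N_{E'}|.
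\]
The choice of $S$ and the cover property give, respectively:
\begin{description}
\item[a.] The numbers $d(E,F)=|S\cap(N_E\setminus N_F)|$ are finite and
pairwise different.
\item[b.] $d(F,E)=|N_F\setminus N_E|$ is infinite for $E\neq F$.
\end{description}

Let $g\in G_{\{B\}}$. For $E\in\F_B$ and $x\in B$, Item \ref{item:local}
provides an element of $G_0$ agreeing with $g$ on $E\cup\{x\}$. Hence
$g(E)\in\F_B$, and $x\in N_E$ if and only if $g(x)\in N_{g(E)}$. The same
holds for $g^{-1}$, so $g$ permutes $\F_B$ and preserves $d$. Now
$d(F,g(F))=d(g^{-1}(F),F)$ is finite by \textbf{a}, so $g(F)=F$ by
\textbf{b}. Then $d(g(E),F)=d(E,F)$, so $g(E)=E$ for all $E\in\F_B$ by
\textbf{a}.

By Item \ref{item:exchange}, each $b\in T$ is the only point of
$E\setminus F$ for some $E\in\F_B$. Thus $g$ fixes $T$ pointwise and $F$
setwise, and Items \ref{item:outside} and \ref{item:inside}, in that
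order, show that $g$ is the identity. Finally, $T$ is nonempty by Item
\ref{item:cover}, so $G$ is nontrivial by Item \ref{item:exchange}.
\end{proof}

When $A_0=A$, even $B$ and $d$ are unnecessary. Corollary \ref{cor:count}
applied to $(N_E:E\in\F)$ gives a set whose stabilizer fixes every member
of $\F$, and one passes straight to the last paragraph of the proof.

\section{Homogeneous structures with free amalgamation}
\label{section:free}

In this section $\mathfrak{A}$ is a homogeneous relational structure on
$A$ with free amalgamation, and $G=\mathrm{Aut}(\mathfrak{A})$. Call a
set an \emph{edge} if it has at least two elements and is the set of
entries of a tuple in some relation of $\mathfrak{A}$. For finite
$E\subseteq A$ put
\[
N_E=\{x\in A\setminus E: E\cup\{x\}\text{ is an edge}\}.
\]
Then $N_\emptyset=\emptyset$, and $g(N_E)=N_{g(E)}$ for $g\in G$. Free
amalgamation enters only through the following standard fact.

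\begin{lem}\label{lem:free}
\begin{enumerate}
\item Let $C\subseteq X\subseteq A$ be finite and let $p\in A\setminus C$.
The $G_{(C)}$-orbit of $p$ contains a point $y\notin X$ such that, for
$E\subseteq X$, $y\in N_E$ implies $E\subseteq C$.
\item If $Y\subseteq A$ is finite, $a\in Y$ and $b\neq a$, then some
image of $Y$ under $G$ contains $a$ and omits $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Copy the structure on $C\cup\{p\}$, replacing $p$ by a new point $p'$.
The union of this copy with the structure on $X$ embeds in
$\mathfrak{A}$, and by homogeneity we may take the embedding to be the
identity on $X$. Let $y$ be the image of $p'$. Homogeneity puts $y$ in
the $G_{(C)}$-orbit of $p$, and every edge of the union through $p'$ lies
in $C\cup\{p'\}$. This proves the first part. The second is trivial if
$b\notin Y$; otherwise use the first with $X=Y$, $C=Y\setminus\{b\}$ and
$p=b$.
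\end{proof}

\begin{thm}\label{thm:free}
If every point of $A$ lies in an edge, then $D(\mathfrak{A})=2$.
Otherwise $D(\mathfrak{A})=\omega$.
\end{thm}

\begin{proof}
Lemma \ref{lem:free}(1) with $C=\emptyset$ shows that all orbits of $G$
are infinite. In particular $G$ is nontrivial.

Suppose that every point lies in an edge. Let $\F$ consist of the finite
sets $E$ that are minimal under inclusion subject to $N_E\neq\emptyset$.
This family is countable and $G$-invariant. Given distinct
$E,E_1,\dots,E_m\in\F$ and any finite $X$ including them all, apply Lemma
\ref{lem:free}(1) with $C=E$ and $p\in N_E$. The resulting point $y$ lies
in $N_E\setminus X$, and in no $N_{E_j}$ because $E_j\not\subseteq E$. As
$X$ is arbitrary, $(N_E:E\in\F)$ has the cover property. By Corollary
\ref{cor:count} there is a set $S$ such that every $g\in G_{\{S\}}$ maps
each member of $\F$ to itself.

Fix such a $g$, and let $P=\bigcup\F$. By Lemma \ref{lem:free}(2), for
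$a\in P$ and $b\neq a$ some member of $\F$ contains $a$ and omits $b$.
Hence $g$ fixes $P$ pointwise. If $G$ is transitive, then $P=A$ and $g$
is the identity.

In general, suppose that $g(a)\neq a$. By Lemma \ref{lem:free}(2), some
edge $e$ contains $a$ and omits $g(a)$. The set $e\setminus\{a\}$
includes a member of $\F$, so it contains a point $p\in P$. Apply Lemma
\ref{lem:free}(1) with $C=e\setminus\{p\}$ and $X=C\cup g(C)$. The
resulting point $y$ lies in $P\cap N_C$, so $y=g(y)\in N_{g(C)}$. This
forces $g(C)\subseteq C$, whereas $a\in C$ and $g(a)\notin C$. So again
$g$ is the identity, and $D(\mathfrak{A})=2$.

Suppose finally that some point lies in no edge, and let $O$ be its
orbit. A tuple that belongs to a relation and has an entry in $O$ is
constant, so every transposition of two points of $O$ is an automorphism.
The infinitely many points of $O$ therefore need different colours.
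\end{proof}

Theorem 3.1 of \cite{LNS} asserts that $D(\mathfrak{A})=2$ when all
relations have arity at least two. Its proof tacitly assumes that related
tuples have distinct entries and that such tuples exist. Under these
conventions there is an edge, and $G$ is transitive because all one-point
substructures are isomorphic. That theorem is therefore covered by the
transitive case above. Without the conventions there are exceptions, such
as the graph with no edges, and Theorem \ref{thm:free} identifies all of
them.

\section{Conclusion}

Corollary \ref{cor:count} asks for less than a fixing type. The family
may have any number of orbits, and no exchange condition like Item
\ref{item:exchange} of Definition \ref{defin:fixing} is needed. Two
colours suffice as soon as $G$ acts faithfully on a countable family of
subsets of $A$ with the cover property. It was conjectured in \cite{LNS}
that a primitive homogeneous countably infinite structure has
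distinguishing number $2$ or $\omega$. We do not address that conjecture
here, but it would be useful to know which primitive groups admit such a
family.

\end{document}
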